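\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ext}{{\textstyle\bigwedge}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent{\it Proof.}\ }{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\bf\LARGE A short proof of the rigidity\\[4pt] of flag supermanifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
We give a short proof of Vishnyakova's theorem that, under certain restrictions on its type, a flag supermanifold is rigid and is the only non-split supermanifold with its retract. The proof includes the case of super-grassmannians, due to Onishchik, and works under weaker restrictions. In particular it applies to all flag supermanifolds of generic type and of length at least three.
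\end{abstract}

\section{Introduction}

Bott \cite{Bott} proved that the tangent sheaf of a flag manifold has no first cohomology, so that flag manifolds are rigid. For the supermanifold $\mathbf F^{m|n}_{k|l}$ of flags in $\mathbb C^{m|n}$ the answer depends on the type $(k|l)$. Assume that the type is {\it generic}:
\begin{equation}\label{generic}
0<k_r<\dots<k_1<k_0=m,\qquad 0<l_r<\dots<l_1<l_0=n.
\end{equation}
Vishnyakova \cite{Vrig} proved that if
\begin{equation}\label{old}
\begin{split}
(k_r,l_r)\ne\ &(1,l_{r-1}-1),\ (1,l_{r-1}-2),\ (2,l_{r-1}-1),\\
&(k_{r-1}-1,1),\ (k_{r-1}-2,1),\ (k_{r-1}-1,2),
\end{split}
\end{equation}
then the tangent sheaf of $\mathbf F^{m|n}_{k|l}$ has no first cohomology, and $\mathbf F^{m|n}_{k|l}$ is the only non-split supermanifold with its retract. The case $r=1$ of super-grassmannians is due to Onishchik \cite{Orig} and is the base of her induction. The inductive step in \cite{Vrig} uses a bigraded degeneration of the tangent sheaf, the classification of global vector fields, and a series of weight and cocycle computations.

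In this paper we prove the same statements (Theorem \ref{th retract}, Corollary \ref{cor unique} and Theorem \ref{th main}) assuming (\ref{generic}) and
\begin{equation}\label{new}
(m-k_s)+l_s\ge 4\quad\text{and}\quad (n-l_s)+k_s\ge 4\quad\text{for at least one } s\in\{1,\dots,r\}.
\end{equation}
Condition (\ref{old}) says exactly that $(k_{r-1}-k_r)+l_r\ge4$ and $(l_{r-1}-l_r)+k_r\ge 4$, so it implies (\ref{new}) with $s=r$. Under (\ref{generic}) both sums in (\ref{new}) are at least $r+1$, so (\ref{new}) is automatic for $r\ge3$.

The main simplification is the following. Consider the projection that forgets one subspace of the flag. Its sheaf of vertical vector fields has no cohomology in degrees $0$ and $1$, and this can be seen on the fibers of {\it another} projection, the one that forgets a neighbouring subspace. Hence the cohomology we need embeds into that of a super-grassmannian, which we bound by one weight argument and one commutator. We use no results of \cite{Orig,Vrig} and no classification of vector fields.

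The general plan, namely to pass to the retract, to apply Bott's theorems to Sequence (\ref{seq}) below and to return by means of the grading operator, is Onishchik's \cite{Orig,Ocot} and is also followed in \cite{Vrig}. Lemma \ref{lem weights} and Proposition \ref{prop grass} reprove results of \cite{OS,Orig}, and the cochain in the proof of the latter is one of two cochains of Onishchik, recalled in \cite[Section 8.3]{Vrig}. The part of Lemma \ref{lem fiber} that concerns the structure sheaf is in \cite{Vfun,Vrig}; see \cite{SS,Sam} for the higher cohomology of this and related sheaves. Restriction to the fibers of a well chosen projection is a familiar device for ordinary flag manifolds, see for example \cite{Dem}. For the relation between splittings and grading operators see \cite{Kos}.

\section{Main definitions}

\subsection{Supermanifolds and their retracts}

All supermanifolds are complex-analytic; our references are \cite{Man,Ocot}. We identify vector bundles with their sheaves of sections, and we omit the space from the notation for cohomology when it is clear.

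Let $\mathcal M=(\mathcal M_0,\mathcal O)$ be a supermanifold with tangent sheaf $\mathcal T$, and let $\mathcal J\subset\mathcal O$ be the ideal generated by the odd elements. Then $\mathcal F=\mathcal O/\mathcal J$ is the structure sheaf of the manifold $\mathcal M_0$, and
$$
N=\mathcal J/\mathcal J^2,\qquad T=\mathcal T/\mathcal J\mathcal T=T_{\bar0}\oplus T_{\bar1}
$$
are vector bundles on $\mathcal M_0$. Here $T_{\bar0}$ is the tangent bundle of $\mathcal M_0$ and $T_{\bar1}=N^*$.

The {\it retract} of $\mathcal M$ is $\gr\mathcal M=(\mathcal M_0,\tilde{\mathcal O})$, where $\tilde{\mathcal O}=\bigoplus_p\mathcal J^p/\mathcal J^{p+1}=\ext N$. We call $\mathcal M$ {\it split} if $\mathcal M\simeq\gr\mathcal M$. The construction $\gr$ is functorial, and it changes neither $T$ nor the map induced on $T$ by a morphism. We put $\tilde{\mathcal J}=\ext^{\ge1}N$.

\subsection{The tangent sheaf of the retract}

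The tangent sheaf $\tilde{\mathcal T}=\bigoplus_{p\ge-1}\tilde{\mathcal T}_p$ of $\gr\mathcal M$ is graded by the degree of a derivation. Restriction of derivations to $\mathcal F$ gives exact sequences of vector bundles
\begin{equation}\label{seq}
0\to\ext^{p+1}N\otimes T_{\bar1}\to\tilde{\mathcal T}_p\to\ext^pN\otimes T_{\bar0}\to0 .
\end{equation}
The {\it grading operator} $\varepsilon\in H^0(\tilde{\mathcal T}_0)$ multiplies $\ext^pN$ by $p$. It satisfies $[\varepsilon,v]=pv$ for $v\in\tilde{\mathcal T}_p$.

The sheaf $\mathcal T$ has the finite filtration
$$
\mathcal T_{(-1)}=\mathcal T,\qquad
\mathcal T_{(p)}=\{v\in\mathcal T\mid v(\mathcal O)\subset\mathcal J^p,\ v(\mathcal J)\subset\mathcal J^{p+1}\},\quad p\ge0 .
$$
The associated graded sheaf of Lie superalgebras is $\tilde{\mathcal T}$; in particular $\mathcal T_{(p)}/\mathcal T_{(p+1)}=\tilde{\mathcal T}_p$. The parity of $\tilde{\mathcal T}_p$ is that of $p$. So even vector fields lie in $\mathcal T_{(0)}$, and odd elements of $\mathcal T_{(0)}$ lie in $\mathcal T_{(1)}$.

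A compact supermanifold with $H^1(\mathcal T)=0$ is rigid, that is, all its small deformations are trivial \cite{Vai}. For the uniqueness statement we need the sheaves of groups $\mathcal G_{p}=\exp\big(\bigoplus_{q\ge p}\tilde{\mathcal T}_{2q}\big)$, $p\ge1$, of automorphisms of $\tilde{\mathcal O}$. The quotient $\mathcal G_p/\mathcal G_{p+1}\simeq\tilde{\mathcal T}_{2p}$ is central in $\mathcal G_1/\mathcal G_{p+1}$.

\begin{theorem}[Green \cite{Green}]\label{th Green}
Isomorphism classes of supermanifolds with retract $\gr\mathcal M$ correspond bijectively to the orbits of $\Aut N$ in $H^1(\mathcal M_0,\mathcal G_1)$. The split supermanifold corresponds to the trivial class.
\end{theorem}

\section{Supermanifolds of flags}\label{sec flags}

From now on (\ref{generic}) holds and $\mathcal M=\mathbf F^{m|n}_{k|l}$ is the $\GL_{m|n}(\mathbb C)$-homogeneous supermanifold of flags
$$
V=\mathbb C^{m|n}=W_0\supset W_1\supset\dots\supset W_r\supset W_{r+1}=0,\qquad\dim W_s=k_s|l_s ,
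$$
see \cite[Chapter 4]{Man}. The manifold $\mathcal M_0$ is the product of a flag manifold of $\mathbb C^m$ and a flag manifold of $\mathbb C^n$, and it is homogeneous under $G=\GL_m(\mathbb C)\times\GL_n(\mathbb C)$. We regard the $W_s$ as $\mathbb Z_2$-graded vector bundles on $\mathcal M_0$. The fiber of $T$ at a flag is the quotient of $\mathfrak{gl}(V)$ by the stabilizer of this flag.

If $r=1$, then $\mathcal M$ is a {\it super-grassmannian}. In this case we write $k,l$ for $k_1,l_1$, and we decompose $S=W_1=S_0\oplus S_1$ and $Q=V/W_1=Q_0\oplus Q_1$ by parity. Thus $S_0,Q_0$ have ranks $k,m-k$ and come from the first factor of $\mathcal M_0$, while $S_1,Q_1$ have ranks $l,n-l$ and come from the second. We have
\begin{equation}\label{TN}
T=Q\otimes S^*,\qquad N=(Q_0^*\otimes S_1)\oplus(Q_1^*\otimes S_0).
\end{equation}

If $r\ge2$, forgetting $W_s$ defines a morphism $\pi_s:\mathcal M\to\mathcal B$ onto a flag supermanifold of generic type and of length $r-1$. We mark objects on $\mathcal B$ by a subscript. Comparing the stabilizers, we get an exact sequence of $\mathbb Z_2$-graded bundles on $\mathcal M_0$
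\begin{equation}\label{K}
0\to K_s\to T\to\pi_s^*T_{\mathcal B}\to0,\qquad K_s=\Hom(W_s/W_{s+1},\,W_{s-1}/W_s).
\end{equation}
A fiber $\Phi$ of $\pi_s:\mathcal M_0\to\mathcal B_0$ is the underlying manifold of a super-grassmannian of generic type, with
$$
S=(W_s/W_{s+1})|_\Phi,\qquad Q=(W_{s-1}/W_s)|_\Phi .
$$
Its bundle $N_\Phi$ is the restriction of $(K_s)_{\bar1}^*$. All $W_t$ with $t\ne s$ are constant along $\Phi$.

\section{Known results about vector bundles}

We call a sheaf {\it negligible} if its $H^0$ and $H^1$ both vanish. A sheaf with a finite filtration whose quotients are negligible is negligible.

Consider an ordinary grassmannian of $\mathbb C^d$ with tautological quotient bundle $Q$ and subbundle $S$. For non-increasing integer vectors $\alpha$ and $\beta$, let $E(\alpha;\beta)$ be the tensor product of the irreducible bundles associated with $Q$ and $S$ with highest weights $\alpha$ and $\beta$. By Bott's theorem \cite{Bott}, see also \cite[Section 4.1]{Wey}, $H^q(E(\alpha;\beta))\ne0$ if and only if the sequence $\sigma=(\alpha,\beta)+(d,d-1,\dots,1)$ has distinct entries and exactly $q$ pairs $i<j$ with $\sigma_i<\sigma_j$. If $t$ is the length of $\alpha$, then $q=1$ forces $\sigma_{t-1}>\sigma_{t+1}>\sigma_t>\sigma_{t+2}$, where non-existent terms are omitted. This gives the following.

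\begin{lemma}\label{lem Bott}
{\rm(i)} $H^0(E(\alpha;\beta))\ne0$ if and only if $\min\alpha\ge\max\beta$.

{\rm(ii)} If $H^1(E(\alpha;\beta))\ne0$, then $\max\beta-\min\alpha\ge2$, the minimum of $\alpha$ is attained only once, and the maximum of $\beta$ is attained only once.
\end{lemma}

Next, let $P\subset G$ be a parabolic subgroup with Levi factor $L$, and let $\mathfrak n$ be the Lie algebra of its unipotent radical. For a homogeneous bundle $E$ on $G/P$ with fiber $E_o$ at the origin there is an isomorphism \cite{Bott}, natural in $E$,
\begin{equation}\label{inv}
H^1(G/P,E)^G\simeq H^1(\mathfrak n,E_o)^L .
\end{equation}

Finally we need Grauert's theorem \cite{Gra}. Let $f$ be a holomorphic fiber bundle with compact fibers $\Phi$, and let $E$ be a vector bundle on its total space. If $\dim H^q(\Phi,E|_\Phi)$ does not depend on $\Phi$, then $R^qf_*E$ is a vector bundle with fibers $H^q(\Phi,E|_\Phi)$. In particular, if $E$ is negligible on every fiber, then $f_*E=R^1f_*E=0$, and $E$ is negligible by the Leray spectral sequence.

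\section{Cohomology groups on a super-grassmannian}

In this section $r=1$. Every tensor bundle built from $Q_0,S_0,Q_1,S_1$ is a direct sum of external products
$$
E_0\boxtimes E_1,\qquad E_0=E(\alpha;\beta),\quad E_1=E(\gamma;\delta),
$$
where $(\alpha,\beta,\gamma,\delta)$ is a weight of its fiber. By the K\"unneth formula, if $E_0\boxtimes E_1$ is not negligible, then one factor has a non-zero section and the other is not negligible. Exchanging the even and odd parts of $V$ interchanges the two factors and preserves all our hypotheses. So we may always assume that
\begin{equation}\label{wlog}
\min\alpha\ge\max\beta\quad\text{and}\quad E_1\text{ is not negligible.}
\end{equation}
By (\ref{TN}), $\ext^pN$ is the direct sum of the bundles
$$
N^{ij}=\ext^i(Q_0^*\otimes S_1)\otimes\ext^j(Q_1^*\otimes S_0),\qquad i+j=p.
$$
Inequalities between vectors are understood entrywise.

\begin{lemma}\label{lem fiber}
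The bundles $\ext^pN$ for $p\ge1$, and $\ext^pN\otimes Q_a^*$, $\ext^pN\otimes S_a$ for $p\ge0$, $a\in\{0,1\}$, are negligible. Moreover $H^0(\mathcal F)=\mathbb C$ and $H^1(\mathcal F)=0$.
\end{lemma}

\begin{proof}
In a summand of $N^{ij}$, $N^{ij}\otimes Q_a^*$ or $N^{ij}\otimes S_a$ we have $\alpha\le0\le\beta$. The sum of the entries of $\alpha$ is at most $-i$, and that of $\beta$ is at least $j$. Hence (\ref{wlog}) forces $\alpha=0$, $\beta=0$ and $i=j=0$. The remaining bundles $Q_a^*$, $S_a$ and $\mathcal F$ are covered directly by Lemma \ref{lem Bott}.
\end{proof}

\begin{lemma}\label{lem weights}
Assume (\ref{new}). Then

{\rm(i)} $H^0(\ext^pN\otimes T_{\bar0})=0$ for $p\ge1$, and $H^0(\ext^pN\otimes T_{\bar1})=0$ for $p\ge2$;

{\rm(ii)} $H^1(\ext N\otimes T)=H^1(\ext^2N\otimes T_{\bar0})$, and this is a trivial $G$-module of dimension $2$.
\end{lemma}

\begin{proof}
Let $E_0\boxtimes E_1$ be a summand of $N^{ij}\otimes Q_a\otimes S_b^*$ that satisfies (\ref{wlog}). Here $a=b$ for $T_{\bar0}$ and $a\ne b$ for $T_{\bar1}$. Write $e$ for any standard basis vector and $\langle i\rangle$ for any vector of non-negative integers with sum $i$; both may change from place to place. Then
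$$
\alpha=(1-a)e-\langle i\rangle,\quad \beta=\langle j\rangle-(1-b)e,\quad
\gamma=ae-\langle j\rangle,\quad \delta=\langle i\rangle-be .
$$

{\bf Step 1: $\alpha\ge0\ge\beta$.} Suppose that $\max\beta>0$. Then $j>0$ and all entries of $\alpha$ are positive, which forces $m-k=1$ and $a=i=0$. So $\min\gamma<0$. By (\ref{new}) we have $l\ge3$, so $\delta=-be$ attains its maximum $0$ at least twice. By Lemma \ref{lem Bott}, $E_1$ is negligible, a contradiction.

Suppose that $\min\alpha<0$. Then $i>0$ and all entries of $\beta$ are negative, which forces $k=1$ and $b=j=0$. So $\max\delta>0$. By (\ref{new}) we have $n-l\ge3$, so $\gamma=ae$ attains its minimum $0$ at least twice. Again $E_1$ is negligible.

Thus $\alpha\ge0\ge\beta$. Summing the entries, we obtain
\begin{equation}\label{ij}
i+j\le 2-a-b .
\end{equation}

{\bf Step 2: sections.} If $H^0(E_1)\ne0$, then (\ref{ij}) also holds with the factors interchanged, that is, $i+j\le a+b$. So $i+j=0$ if $a=b$, and $i+j\le1$ if $a\ne b$. This proves (i).

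{\bf Step 3: first cohomology.} If $H^1(E_1)\ne0$, then by Lemma \ref{lem Bott} and (\ref{ij})
$$
2\le\max\delta-\min\gamma\le i+j\le2-a-b .
$$
So $a=b=0$ and $i+j=2$. The entries of $\alpha\ge0$ and of $\beta\le0$ have sums $1-i$ and $j-1$, whence $i=j=1$, $\alpha=0$ and $\beta=0$. Now
$$
N^{11}\otimes Q_0\otimes S_0^*=(\End Q_0\otimes\End S_0)\boxtimes(Q_1^*\otimes S_1).
$$
The first factor contains the trivial bundle exactly once. The second is the cotangent bundle of a grassmannian, whose $H^1$ is a trivial module of dimension $1$. This summand and its mirror image, which has $a=b=1$, give (ii).
\end{proof}

\begin{proposition}\label{prop grass}
Assume (\ref{new}) and $r=1$. Then
\begin{equation}\label{bounds}
H^0(\tilde{\mathcal T}_p)=0\ \text{ for }p\ge1,\qquad
H^1(\tilde{\mathcal T}_p)=0\ \text{ for }p\ne2,\qquad
\dim H^1(\tilde{\mathcal T}_2)\le1 .
\end{equation}
\end{proposition}

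\begin{proof}
Sequence (\ref{seq}) and Lemma \ref{lem weights} give the first two statements. They also show that $H^1(\tilde{\mathcal T}_2)$ embeds equivariantly in the trivial $G$-module $H^1(\ext^2N\otimes T_{\bar0})=\mathbb C^2$. We must prove that this embedding is not onto.

Write $\mathcal M_0=G/P$, and let $0\to F'\to F\to F''\to0$ be the fiber of Sequence (\ref{seq}) for $p=2$ at the origin. The algebra $\mathfrak n$ is abelian and acts trivially on $F'$ and $F''$, so the differential $d$ of the cochain complexes of $F'$ and $F''$ is zero. By (\ref{inv}) it is enough to show that the connecting homomorphism
$$
H^1(\mathfrak n,F'')^L=\Hom_L(\mathfrak n,F'')\longrightarrow H^2(\mathfrak n,F')=\Hom(\ext^2\mathfrak n,F')
$$
is non-zero. That is, we need an $L$-equivariant linear map $c:\mathfrak n\to F$ with $dc\ne0$.

In the standard chart around the origin, a subspace is spanned by the columns of
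$$
\begin{pmatrix}Z\\ I\end{pmatrix},\qquad Z=\begin{pmatrix}X&\Xi\\ \Psi&Y\end{pmatrix}.
$$
Here $X$ and $Y$ are the matrices of even coordinates, and the odd matrices $\Xi=(\xi_{st})$ and $\Psi=(\psi_{st})$ have sizes $(m-k)\times l$ and $(n-l)\times k$. The space $F$ consists of the vector fields of degree $2$ modulo those whose coefficients vanish at $X=0$, $Y=0$. An element $(g,h)\in L$, where $g$ and $h$ are block diagonal, acts by $Z\mapsto gZh^{-1}$. The algebra $\mathfrak n$ consists of the matrices $U=\diag(A,B)$ with $A\in\Mat_{k,m-k}(\mathbb C)$ and $B\in\Mat_{l,n-l}(\mathbb C)$.

Since $\exp(-U)$ acts by $Z\mapsto Z(I-UZ)^{-1}$, the fundamental vector field of $U$ on $\mathcal M$ is the derivation $Z\mapsto ZUZ$. Its component of degree $0$ is the fundamental vector field on $\gr\mathcal M$, and $U$ acts on $F$ by the commutator with it. For $U=\diag(A,0)$ this component $v_A$ satisfies $v_A(\Xi)=XA\Xi$.

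Let $w_B$ be the derivation that sends $X$ to $\Xi B\Psi$ and kills $Y,\Xi,\Psi$. The map $c(\diag(A,B))=w_B$ is $L$-equivariant. The value of $dc$ on the pair $\diag(A,0)$, $\diag(0,B)$ is the class of $[v_A,w_B]$ in $F$, and
$$
[v_A,w_B](\Xi)=-w_B(XA\Xi)=-\Xi B\Psi A\Xi .
$$
Let $A$ and $B$ have $1$ in position $(1,1)$ and zeros elsewhere. Then the $(s,t)$-entry of this matrix is $-\xi_{s1}\psi_{11}\xi_{1t}$, which is non-zero for $(s,t)\ne(1,1)$. Such an entry exists by (\ref{new}). Hence $dc\ne0$.
\end{proof}

\section{Forgetting a subspace of the flag}

In this section $r\ge2$, and we use the morphisms $\pi_s:\mathcal M\to\mathcal B$ of Section \ref{sec flags}. Condition (\ref{new}) is not needed here.

\begin{lemma}\label{lem push}
For every $s$ the following hold:

{\rm(i)} $(\pi_s)_*\tilde{\mathcal O}=\tilde{\mathcal O}_{\mathcal B}$ and $R^1(\pi_s)_*\tilde{\mathcal O}=0$;

{\rm(ii)} the bundle $\ext N\otimes K_s$ is negligible.
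\end{lemma}

\begin{proof}
Dualizing the odd part of (\ref{K}), we get $0\to\pi_s^*N_{\mathcal B}\to N\to(K_s)^*_{\bar1}\to0$. So $\tilde{\mathcal O}=\ext N$ has an increasing filtration with quotients
\begin{equation}\label{quot}
\pi_s^*(\ext N_{\mathcal B})\otimes\ext^j(K_s)_{\bar1}^*,\qquad j=0,1,\dots
\end{equation}
On a fiber $\Phi$ of $\pi_s$ the $j$-th quotient is a direct sum of copies of $\ext^jN_\Phi$.

(i) By Lemma \ref{lem fiber} and Grauert's theorem, $(\pi_s)_*$ and $R^1(\pi_s)_*$ kill the quotients with $j\ge1$. On the subbundle $\pi_s^*(\ext N_{\mathcal B})$, which corresponds to $j=0$, they give $\ext N_{\mathcal B}$ and $0$.

(ii) If $s<r$, we restrict to a fiber $\Phi$ of $\pi_{s+1}$. There $W_s/W_{s+1}$ becomes $Q$ and $W_{s-1}/W_s$ is trivial. So $K_s|_\Phi$ is a direct sum of copies of $Q_0^*$ and $Q_1^*$. If $s=r$, we restrict to a fiber $\Phi$ of $\pi_{s-1}$. There $W_{s-1}/W_s$ becomes $S$ and $W_s/W_{s+1}$ is trivial. So $K_s|_\Phi$ is a direct sum of copies of $S_0$ and $S_1$.

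In both cases Lemma \ref{lem fiber} and the filtration (\ref{quot}) for the chosen projection show that $\ext N\otimes K_s$ is negligible on every fiber. Hence it is negligible.
\end{proof}

\begin{proposition}\label{prop forget}
For $q=0,1$ and all $p$ there is an embedding
$$
H^q(\mathcal M_0,\tilde{\mathcal T}_p)\hookrightarrow H^q(\mathcal B_0,(\tilde{\mathcal T}_{\mathcal B})_p).
$$
\end{proposition}

\begin{proof}
The differential of $\gr\pi_s$ is a morphism of locally free $\tilde{\mathcal O}$-modules
$$
\tilde{\mathcal T}\longrightarrow\mathcal H:=\tilde{\mathcal O}\otimes_{\pi_s^{-1}\tilde{\mathcal O}_{\mathcal B}}\pi_s^{-1}\tilde{\mathcal T}_{\mathcal B}.
$$
Modulo the nilpotent ideal $\tilde{\mathcal J}$ it is the surjection in (\ref{K}). Therefore it is surjective, and its kernel $\mathcal V$ is locally free with $\mathcal V/\tilde{\mathcal J}\mathcal V=K_s$. The filtration of $\mathcal V$ by the subsheaves $\tilde{\mathcal J}^j\mathcal V$ has quotients $\ext^jN\otimes K_s$. By Lemma \ref{lem push}(ii), $\mathcal V$ is negligible, so $H^q(\tilde{\mathcal T})$ embeds in $H^q(\mathcal H)$ for $q=0,1$.

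Since $\tilde{\mathcal T}_{\mathcal B}$ is locally free over $\tilde{\mathcal O}_{\mathcal B}$, Lemma \ref{lem push}(i) gives $(\pi_s)_*\mathcal H=\tilde{\mathcal T}_{\mathcal B}$ and $R^1(\pi_s)_*\mathcal H=0$. Hence $H^q(\mathcal M_0,\mathcal H)=H^q(\mathcal B_0,\tilde{\mathcal T}_{\mathcal B})$ for $q=0,1$. All these maps preserve the $\mathbb Z$-gradings.
\end{proof}

\section{First cohomology with values in $\tilde{\mathcal T}_p$ and $\mathcal T$}

Now let $r\ge1$ be arbitrary, and assume (\ref{generic}) and (\ref{new}). Choose $s$ as in (\ref{new}) and forget, one at a time, all subspaces except $W_s$. Propositions \ref{prop forget} and \ref{prop grass} show that (\ref{bounds}) holds for $\mathcal M$. Using the filtration of $\mathcal T_{(1)}$, we deduce
\begin{equation}\label{T1}
H^0(\mathcal T_{(1)})=0,\qquad\dim H^1(\mathcal T_{(1)})\le\dim H^1(\tilde{\mathcal T}_2)\le1 .
\end{equation}
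Consider the exact sequence
\begin{equation}\label{long}
H^0(\mathcal T_{(0)})\to H^0(\tilde{\mathcal T}_0)\xrightarrow{\ \partial\ }H^1(\mathcal T_{(1)})\to H^1(\mathcal T_{(0)})\to H^1(\tilde{\mathcal T}_0)=0 .
\end{equation}

\begin{lemma}\label{lem grading}
We have $\partial\varepsilon\ne0$.
\end{lemma}

\begin{proof}
Otherwise $\varepsilon$ lifts to a global vector field $z\in H^0(\mathcal T_{(0)})$, which we may take even. If $u$ is an odd global vector field, then $[z,u]+u$ is odd and lies in $\mathcal T_{(0)}$, hence in $\mathcal T_{(1)}$. If $w$ is an even global vector field, then $[z,w]$ lies in $\mathcal T_{(1)}$. By (\ref{T1}) we get $[z,u]=-u$ and $[z,w]=0$. So for odd global $u,u'$ the Jacobi identity gives
$$
0=[z,[u,u']]=-2[u,u'].
$$
But $\mathfrak{gl}_{m|n}(\mathbb C)$ acts on $\mathcal M$, and the bracket of the odd matrix units $e_{1,m+1}$ and $e_{m+1,2}$ is $e_{1,2}$. This element acts non-trivially on $\mathcal M_0$, because $0<k_1<m$. We have a contradiction.
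\end{proof}

The main results follow at once.

\begin{theorem}\label{th retract}
Assume (\ref{generic}) and (\ref{new}). Then $\mathcal M$ is not split, and
$$
H^1(\mathcal M_0,\tilde{\mathcal T}_2)\simeq\mathbb C,\qquad H^1(\mathcal M_0,\tilde{\mathcal T}_p)=0\quad\text{for }p\ne2 .
$$
\end{theorem}

\begin{proof}
A splitting of $\mathcal M$ would provide a lift of $\varepsilon$, contrary to Lemma \ref{lem grading}. The same lemma shows that $H^1(\mathcal T_{(1)})\ne0$, so both inequalities in (\ref{T1}) are equalities. The vanishing for $p\ne2$ is part of (\ref{bounds}).
\end{proof}

\begin{corollary}\label{cor unique}
Assume (\ref{generic}) and (\ref{new}). Then every non-split supermanifold with retract $\gr\mathcal M$ is isomorphic to $\mathcal M$.
\end{corollary}

\begin{proof}
Since $\tilde{\mathcal T}_{2p}$ is central in $\mathcal G_1/\mathcal G_{p+1}$, the group $H^1(\tilde{\mathcal T}_{2p})$ acts transitively on each non-empty fiber of $H^1(\mathcal G_1/\mathcal G_{p+1})\to H^1(\mathcal G_1/\mathcal G_p)$. This group is zero for $p\ge2$. Hence the $\Aut N$-equivariant map $H^1(\mathcal G_1)\to H^1(\tilde{\mathcal T}_2)\simeq\mathbb C$ is injective. A scalar $\lambda\in\Aut N$ acts on the target by $\lambda^2$, so all non-trivial classes in $H^1(\mathcal G_1)$ lie in one orbit. It remains to apply Theorems \ref{th Green} and \ref{th retract}.
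\end{proof}

\begin{theorem}\label{th main}
Assume (\ref{generic}) and (\ref{new}). Then $H^1(\mathcal M_0,\mathcal T)=0$, and $\mathcal M$ is rigid. In particular this holds under (\ref{generic}) and (\ref{old}), and under (\ref{generic}) alone if $r\ge3$.
\end{theorem}

\begin{proof}
By (\ref{T1}) and Lemma \ref{lem grading} the map $\partial$ is onto. So (\ref{long}) gives $H^1(\mathcal T_{(0)})=0$. Since $\mathcal T/\mathcal T_{(0)}=\tilde{\mathcal T}_{-1}$ and $H^1(\tilde{\mathcal T}_{-1})=0$, we conclude that $H^1(\mathcal T)=0$.
\end{proof}

\end{document}
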